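# Beyond Lescop's invariant: an all-order LMO formula for first Betti number two and three, and a universal lift of the LMO invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habegger and Beliakova proved that the LMO invariant of a 3-manifold with $b_1=2$ is determined by its Lescop invariant. We show that their formula is the leading term of an identity valid in all degrees, and that the higher terms contain infinitely many independent invariants. The same holds for $b_1=3$. The identity is proved for a lift of the LMO invariant, which we construct for all closed 3-manifolds. This lift is the universal rational finite type invariant for every value of $b_1$.

## 1. Introduction

Manifolds are closed, connected and oriented, and coefficients are rational. Write $b=b_1(M)$ and $t_M=|\mathrm{Tors}\,H_1(M;\mathbb Z)|$. Let $\lambda_M$ be the Casson–Walker–Lescop invariant, and let $Z_n(M)\in\mathcal A_n(\emptyset)$ be the degree $n$ part of the LMO invariant [LMO].

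### 1.1 What was known

For every $M$ one has [LMMO, HB]
$$Z_1(M)=\tfrac{(-1)^b}{2}\lambda_M\Theta. \tag{1}$$
The main theorem of Habegger and Beliakova [HB] states that, for certain nonzero elements $\mathcal H_n$,
$$Z_n(M)=\lambda_M^n\,\mathcal H_n\qquad\text{if } b=2. \tag{2}$$
Habegger proved that $Z_n(M)=\lambda_M^n\gamma_n$ for $b=3$, and that the LMO invariant is $1$ for $b>3$. Moreover $\gamma_n=\pm\mathcal H_n$ (see [HT]). For $b=1$ the invariant is equivalent to the Alexander polynomial [GH, Li]. So for $b>0$ it contains only classical information. Finer invariants for $b=1$ were constructed by Ohtsuki [O2] and Lescop [Ls].

For $b=0$ the LMO invariant is the universal finite type invariant [Le, Ha, Ga]. Cheptea, Habiro and Massuyeau extended this to Lagrangian cobordisms [CHM]. For closed manifolds with $b>0$, Garoufalidis [Ga] bounded the space of finite type invariants from above and left lower bounds open.

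The problem list [O1, §11.4] asks for refinements of the LMO invariant when $b>0$. It mentions an extension due to Habiro. I know of no published account of that extension, and Theorem 1 may overlap with it.

### 1.2 Notation

For a finite-dimensional vector space $E$, let $\mathcal B(E)$ be the completed space of Jacobi diagrams with legs labelled multilinearly by $E$, modulo AS and IHX. Components without legs are allowed, and the product is disjoint union. Basis vectors $x_i$ of $E$ are called *colours*, and $\partial_i$ is the dual basis.

A *strut* is a component with no trivalent vertex. The strutless diagrams span $\mathcal B^+(E)$. The *order* of a diagram is its number of trivalent vertices, so a closed diagram of degree $n$ has order $2n$.

A *rooted diagram* $V=V[\xi]$ has one additional leg, the root, labelled by $\xi\in E^*$. Put
$$\operatorname{div}V=\sum_{\text{other legs }\ell}\xi(\text{label of }\ell)\cdot(V\text{ with the root glued to }\ell),$$
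$$\mathcal D(E)=\mathcal B^+(E)/\langle\operatorname{div}V: V\text{ strutless}\rangle,\qquad \mathcal D_b=\mathcal D(\mathbb Q^b)_{GL_b(\mathbb Z)}.$$
The subscript denotes coinvariants. The relation $\operatorname{div}V=0$ is the closed brane relation of [Ga], and $\mathcal D(\mathbb Q^b)$ is the upper bound found there.

We have $\mathcal D_0=\mathcal A(\emptyset)$. The group $GL_b(\mathbb Z)$ is generated by sign changes and the elements $\exp(x_j\partial_i)$ with $i\ne j$. Hence, for $b\ge1$,
$$\mathcal D_b=\prod_{n\ge0}\mathcal D_{b,n},$$
where $\mathcal D_{b,n}$ is the space of $\mathfrak{sl}_b$-coinvariants of the part of $\mathcal D(\mathbb Q^b)$ with $2nb$ legs. It is spanned by diagrams with exactly $2n$ legs of each colour.

Let $\mathcal A^{[n]}$ be the space of closed diagrams modulo the two LMO relations:

- $O_n$: a vertexless circle equals $-2n$.
- $P_{n+1}$: the sum over all pairings of $2n+2$ legs is zero.

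It agrees with $\mathcal A(\emptyset)$ in degrees at most $n$. The map $\iota_n:\mathcal B(E)\to\mathcal A^{[n]}$ keeps the diagrams with exactly $2n$ legs of each colour and sums over all pairings of legs of equal colour [BGRT3, Lemma 1.1].

Let $M$ be surgery on a link $L$ whose linking matrix has $\sigma_+$ positive and $\sigma_-$ negative eigenvalues. Let $O^\pm$ be the $\pm1$-framed unknots. With $\check Z$ the Kontsevich integral normalised as in [LMO], put
$$\Omega_n(M)=\frac{\iota_n\check Z(L)}{(\iota_n\check Z(O^+))^{\sigma_+}(\iota_n\check Z(O^-))^{\sigma_-}}\in\mathcal A^{[n]}.$$
Its degree $n$ part is $Z_n(M)$. The terms of degree above $n$ are usually discarded. We keep them.

Finally, a *$Y$-class* $\mathcal M$ is an equivalence class under Goussarov–Habiro $Y$-surgery. The subspace $\mathcal F_k\subset\mathbb Q\mathcal M$ is spanned by the alternating sums of surgeries on subsets of $k$ disjoint $Y$-graphs. Put $\mathcal G_k(\mathcal M)=\mathcal F_k/\mathcal F_{k+1}$. An invariant has *type $k$* if it kills $\mathcal F_{k+1}$.

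### 1.3 New results

**Theorem 1 (universal lift).** There is an invariant $\mathcal Z(M)\in\mathcal D_b$ of all closed 3-manifolds with the following properties.

(a) For a rational homology sphere $N$, it is the Århus integral, and $\mathcal Z(M\#N)=\mathcal Z(M)\mathcal Z(N)$.

(b) $\Omega_n(M)=t_M^n\,\iota_n\mathcal Z(M)$ in all degrees.

(c) On every $Y$-class $\mathcal M$, the order $k$ part of $\mathcal Z$ has type $k$. It induces an isomorphism from $\mathcal G_k(\mathcal M)$ onto the order $k$ part of $\mathcal D_b$.

Thus every rational finite type invariant on $\mathcal M$ factors through $\mathcal Z$. Write $\mathcal Z_n(M)$ for the component in $\mathcal D_{b,n}$.

**Theorem 2 (all-order form of (2)).** Let $b\in\{2,3\}$. Section 5 defines a graded $\mathcal A(\emptyset)$-module $\mathcal E_b=\prod_{e\ge0}\mathcal E_{b,e}$, with $\mathcal E_{b,0}=\mathbb Q$, and explicit maps $\theta_n:\mathcal E_b\to\mathcal D_{b,n}$.

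(a) The map $\theta_n$ sends the finite-dimensional space $\mathcal E_{b,e}$ onto the order $2n+2e$ part of $\mathcal D_{b,n}$. It does so bijectively if $n\ge5e$. There are no terms of order below $2n$.

(b) If $\lambda_M\ne0$, there is a unique $\mathcal R(M)=1+\mathcal R_1(M)+\mathcal R_2(M)+\cdots\in\mathcal E_b$ such that
$$t_M^n\,\mathcal Z_n(M)=\lambda_M^n\,\theta_n\mathcal R(M)\quad\text{for all }n.$$
In particular, for $b=2$,
$$\Omega_n(M)=\lambda_M^n\Big(\mathcal H_n+\sum_{e\ge1}\iota_n\theta_n\mathcal R_e(M)\Big),$$
where the $e$-th term has degree $n+e$. For $b=3$ the same holds with $\gamma_n$ in place of $\mathcal H_n$.

(c) If $\lambda_M=0$, the order $2n+2e$ part of $\mathcal Z_n(M)$ vanishes for $n>5e$.

Formula (2) and its analogue for $b=3$ are the case $e=0$.

**Theorem 3 (the higher terms are nontrivial).** Let $b\in\{2,3\}$ and $\lambda_M\neq0$.

(a) For every simple Lie algebra $\mathfrak g$, the element $\mathcal R(M)$ determines an invariant $\tau^{\mathfrak g}(M)=1+\sum_{e\ge1}\tau_e^{\mathfrak g}(M)h^e\in\mathbb Q[[h]]$. For every rational homology sphere $N$,
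$$\tau^{\mathfrak g}(M\#N)=\tau^{\mathfrak g}(M)\cdot\widehat W_{\mathfrak g}(\mathcal Z(N)),$$
where $\widehat W_{\mathfrak g}$ is the graded weight system. For fixed $M$ and $\mathfrak g$, the functions $\tau_1^{\mathfrak g},\tau_2^{\mathfrak g},\dots$ are algebraically independent on the manifolds $M\#N$ with $N$ an integral homology sphere.

(b) The degree 4 part of $\Omega_3(M\#N)-\Omega_3(M)$ determines the Casson invariant of the integral homology sphere $N$.

For integral homology spheres $N$, all the manifolds $M\#N$ have the same LMO invariant, cohomology ring, linking form and Alexander polynomial. In contrast, for fixed $M$, the element $\mathcal R(M\#N)$ recovers the perturbative quantum invariants of $N$ for all simple $\mathfrak g$, by (a) and [KLO]. Part (b) shows that the original LMO construction already sees more than $\lambda_M$, one degree above the usual cutoff.

The method extends the Århus integral [BGRT2] to degenerate linking matrices. The idea of integrating out only the nondegenerate directions appears, for Chern–Simons configuration space integrals, in the work of Cattaneo and Mnëv [CM].

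## 2. Integrating degenerate Gaussians

Let $\Lambda=(l_{ij})$ be a symmetric matrix. We view it both as a map $E^*\to E$ and as the sum of struts $\sum l_{ij}\,x_i\!\frown\!x_j$. Let $\pi:E\to C=\operatorname{coker}\Lambda$, so that $C^*=\ker\Lambda$.

A *Gaussian* is an element $Pe^{\Lambda/2}$ with $P\in\mathcal B^+(E)$. For a strutless rooted diagram $V=V[\xi]$,
$$\operatorname{div}(Ve^{\Lambda/2})=(\operatorname{div}_\Lambda V)\,e^{\Lambda/2},\qquad \operatorname{div}_\Lambda V:=\operatorname{div}V+V[\Lambda\xi].$$
In $V[\Lambda\xi]$ the root has become an ordinary leg.

Choose a symmetric form $\Gamma$ on $E$ with $\Lambda\Gamma\Lambda=\Lambda$. Let $\partial_\Gamma$ be the sum of all ways of gluing one unordered pair of legs, weighted by $\Gamma$. Define
$$\int Pe^{\Lambda/2}=\pi_*e^{-\partial_\Gamma}P\in\mathcal D(C).$$

**Lemma 4.**

(i) The integral does not depend on $\Gamma$. In particular it is natural under isomorphisms of $(E,\Lambda)$.

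(ii) $\int\operatorname{div}(Ve^{\Lambda/2})=0$ for strutless $V$.

(iii) Suppose $E=E_1\oplus E_0$ and $\Lambda=\Lambda_1\oplus0$ with $\Lambda_1$ invertible. Let $P_0\in\mathcal B^+(E_0)$ be obtained from $P$ by pairing all $E_1$-legs with weights $-\Lambda_1^{-1}$. Then $P_0$ represents the integral, and $P-P_0$ is a sum of elements $\operatorname{div}_\Lambda V$.

*Proof.* (i) The difference $\Gamma-\Gamma'$ of two choices vanishes on $\operatorname{im}\Lambda\times\operatorname{im}\Lambda$. So it is a sum of symmetric products $\xi\eta$ with $\xi\in C^*$. Hence the image of $\partial_{\Gamma-\Gamma'}$ consists of divergences with roots in $C^*$, and $\pi_*$ sends these to divergences. The operators $\partial_\Gamma$ and $\partial_{\Gamma'}$ commute, so $e^{-\partial_\Gamma}-e^{-\partial_{\Gamma'}}$ is divisible by $\partial_{\Gamma-\Gamma'}$.

(ii) Let $V'$ be the result of applying $e^{-\partial_\Gamma}$ to the non-root legs of $V$. Distinguish whether the leg $\Lambda\xi$ is glued or not. This gives
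$$e^{-\partial_\Gamma}\operatorname{div}_\Lambda V=V'[\Lambda\xi]+\operatorname{div}V'[\xi-\Gamma\Lambda\xi].$$
The first term is killed by $\pi_*$. The second has its root in $\ker\Lambda=C^*$.

(iii) Take $\Gamma=\Lambda_1^{-1}\oplus0$. A diagram with an $E_1$-leg has the form $V[\Lambda\xi]$ with $\xi\in E_1^*$. It is therefore congruent to $-\operatorname{div}V$, which has two fewer $E_1$-legs. Iterating gives $P_0$. ∎

Let $f=(f_z)$ be a family of Lie series in the colours, indexed by a new set of colours. Regard $f_z$ as a series of trees with one leg coloured $z$ and with leaves labelled by the $\partial_i$. Let $f_*F$ be the sum of all ways of gluing all leaves of $\exp(\sum_z f_z)$ to all legs of $F$.

The linear part $A$ of $f$ gives a relabelling of legs, written $A_*$. Every nonlinear tree has positive order. So $f_*$ takes Gaussians to Gaussians, and
$$f_*(Pe^{\Lambda/2})=(A_*P+\text{terms of higher order})\,e^{A_*\Lambda/2}. \tag{3}$$

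Let $\chi$ be the symmetrisation isomorphism from $\mathcal B(E)$ to diagrams on intervals. Under $\chi$, doubling or reversing an interval is a linear relabelling. Concatenating intervals $x,x'$ into $z$ is $f_*$, with $f_z=\log(e^xe^{x'})$ and the other colours unchanged [BGRT2, §5].

The next lemma adapts the integration by parts of [BGRT2].

**Lemma 5.** Let $F$ be a Gaussian.

(i) If $A$ is invertible, then $\int f_*F=\int A_*F$.

(ii) The concatenations of $F$ in the orders $xx'$ and $x'x$ have the same integral.

*Proof.* (i) Let $D$ be a strutless diagram with $p$ legs labelled by $E$ and $q$ leaves labelled by $E^*$. Write $D\triangleright F$ for the sum of all ways of gluing all its leaves to some legs of $F$. We claim that $\int D\triangleright F=0$ if $q>p$.

Make one leaf the root and glue the other leaves to $F$. The result has the form $Ve^{\Lambda/2}$ with $V$ strutless. Its divergence is $D\triangleright F+\sum D'\triangleright F$, where $D'$ runs over the gluings of the root to the $p$ legs of $D$. Each $D'$ has $p-1$ legs and $q-1$ leaves. The claim follows from Lemma 4(ii) by induction on $p$.

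Now $f_*F=\exp(T)\triangleright A_*F$, where $T$ is the nonlinear part of $f$ with its leaves relabelled using $A^{-1}$. Each tree of $T$ has one leg and at least two leaves. By the claim, only the constant term of $\exp T$ contributes to the integral.

(ii) Put $f^s_z=e^{-s\,\mathrm{ad}\,x}\log(e^xe^{x'})$. The values $s=0$ and $s=1$ give the two concatenations. The linear part does not depend on $s$, and $\frac d{ds}f_z^s=-[x,f_z^s]$.

Mark one $x$-leg of $F$ in all possible ways and apply $f^s_*$ to the other legs. Attach to the marked leg a trivalent vertex carrying a $z$-leg and a root $\partial_z$. This gives a strutless rooted series times the exponential of struts.

In its divergence, gluing the root to the new $z$-leg gives zero by AS. Gluing it to any other $z$-leg replaces one copy of $f_z^s$ by $\pm[x,f^s_z]$. So the divergence is $\pm\frac d{ds}f^s_*F$. In each order $\int f^s_*F$ is a polynomial in $s$, and by Lemma 4(ii) it is constant. ∎

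## 3. Construction of the invariant

Let $Z$ be the Kontsevich integral of framed oriented $q$-tangles, defined by an even rational Drinfeld associator. Each cup and cap carries $\nu^{1/2}$, where $\nu$ is the value of the unknot. Then $Z$ is a tensor functor with group-like values, and it commutes with reversing and doubling any component [LM1, LM2]. Inserting a power of $\nu$ on a component does not depend on the point of insertion.

A *cut* of a framed oriented link $L$ consists of two choices:

- a decomposition of a diagram of $L$ into $q$-tangles by horizontal levels;
- on each component, one point lying on a level.

Compose the values of $Z$ on the pieces, without gluing at the chosen points. Insert $\nu$ on each component and apply $\chi^{-1}$. The result is a group-like Gaussian $F_L=Pe^{\Lambda/2}$ whose closure is $\check Z(L)$.

Here $\Lambda$ is the linking matrix, and $C=H_1(M;\mathbb Q)$ for the surgered manifold $M$. We identify $C$ with $\mathbb Q^b$ by a basis of $H_1(M;\mathbb Z)/\mathrm{Tors}$. The class of $\int F_L$ in $\mathcal D_b$ does not depend on this basis.

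**Lemma 6.** This class depends only on the unoriented framed link, and it is invariant under handle slides.

*Proof.* Suppose one chosen point is moved to another point of the same component on a level. Cutting at both points gives a Gaussian whose two concatenations are the old and the new $F_L$. By Lemma 5(ii), the integral is unchanged. Adding a level with no chosen point does not change $F_L$. So all cuts of one diagram give the same integral.

Each elementary move between diagrams can be performed in a thin horizontal slab containing no entire component. Choose a cut having this slab as a piece. The move does not change the value of $Z$ on that piece, which proves isotopy invariance. Reversing or reordering components is a signed permutation of colours, so Lemma 4(i) applies.

For handle slides we use the argument of [LMMO], keeping track of the cut. Slide $x$ over $y$. After an isotopy, the band joins adjacent antiparallel strands of $x$ and $y$, bracketed together at some level. Choose the points of $x$ and $y$ there. The new link $L'$ is obtained by doubling $y$ into $y'y$ and inserting $B_2\circ B_1$ at that level. Here $B_1:x(y'y)\to y$ caps $x$ with $y'$, and $B_2:y\to x(y'y)$ is the corresponding cup.

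Write $Z(B_1)$ as a bare cap composed with an element $a$ on the strands $y'y$. Let $\Delta$ denote doubling. The doubled cap factors as
$$\Delta(\cap)=\cap\circ(\mathrm{id}\otimes B_1)\circ\Phi,$$
where $\Phi$ is an associator on three bundles of strands that together make up the whole boundary.

This associator acts trivially. Indeed, when it is composed with a diagram having no other boundary points, the chord $t_{ij}$ between two bundles acts as $\frac12(c_k-c_i-c_j)$. Here $\{i,j,k\}=\{1,2,3\}$, and the $c_i$ are the Casimir elements of the bundles, which are central. A Drinfeld associator evaluated on commuting arguments is $1$.

Hence $a=\Delta(\nu^{1/2})\,\nu_y^{-1/2}$. The same computation applies to $B_2$. Together they insert $\Delta(\nu)\nu_y^{-1}$.

Cut $L'$ on $y$ between $B_1$ and $B_2$, and at the $x$-end of $B_1$. After the normalising factors $\nu$ are included, $F_{L'}$ is obtained from $F_L$ by doubling $y$ and concatenating $y'$ with $x$. So $F_{L'}=f_*F_L$, where the linear part of $f$ is an elementary integer matrix. Lemmas 5(i) and 4(i) finish the proof. ∎

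Put $U_\pm=\int F_{O^\pm}\in\mathcal A(\emptyset)$. These series have constant term $1$. Define
$$\mathcal Z(M)=U_+^{-\sigma_+}U_-^{-\sigma_-}\int F_L\in\mathcal D_b.$$
Adding a split link with nondegenerate linking matrix multiplies $\int F_L$ by the integral of that link. So Lemma 6 and Kirby's theorem show that $\mathcal Z(M)$ is an invariant. For $b=0$ this is the definition of the Århus integral, and Theorem 1(a) follows.

**Proof of Theorem 1(b).** For any rooted diagram $V$, even one with struts, $\iota_n\operatorname{div}V=0$. Indeed, if the root is $\partial_i$, only diagrams with $2n+1$ legs coloured $x_i$ contribute. We then sum over all pairings of these legs and the root, which is the relation $P_{n+1}$.

For $i\ne j$, the element $x_j\partial_iF$ is the divergence of $F$ times a rooted strut. So $\iota_n$ is invariant under elementary matrices. It is also invariant under sign changes. Therefore $\iota_n$ is defined on $\mathcal D_b$, and after an integral change of basis we may assume that $\Lambda=\Lambda_1\oplus0$, with $\Lambda_1$ invertible of size $r=\sigma_++\sigma_-$.

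By [BGRT3, Proposition 1.3], $\iota_n(e^{\Lambda_1/2})=((-1)^r\det\Lambda_1)^n$. Lemma 4(iii) then gives
$$\iota_nF_L=((-1)^r\det\Lambda_1)^n\,\iota_n\!\int F_L.$$
In particular $\iota_nF_{O^\pm}=(\mp1)^nU_\pm$. Since $(-1)^{\sigma_-}\det\Lambda_1=t_M$, the result follows. ∎

## 4. Universality

Let $\mathcal T_\Lambda$ be the set of bottom tangles in integral homology cubes with integer linking matrix $\Lambda$. These are the Lagrangian cobordisms of [CHM] whose top surface has genus zero.

Such a tangle is presented by a tangle in the standard cube together with a surgery link $J$. We may assume that $J$ has zero linking numbers with the tangle. The Kontsevich–LMO invariant is obtained by integrating and normalising as in Section 3, over the colours of $J$ only. It has the form $Z^Ye^{\Lambda/2}$ with $Z^Y\in\mathcal B^+(E)$. We use the following result.

**Theorem** ([CHM, Corollary 7.7 and Theorems 7.10, 7.11]). *The set $\mathcal T_\Lambda$ is a single $Y$-class. The map $Z^Y$ sends $\mathcal F_k$ into orders at least $k$. It induces an isomorphism from $\mathcal G_k(\mathcal T_\Lambda)$ onto the order $k$ part $\mathcal B_k^+(E)$.*

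**Proof of Theorem 1(c).** Let $\Lambda$ be the linking matrix of a surgery presentation of some manifold in $\mathcal M$. Surgery on the closure defines a map $\mathcal T_\Lambda\to\mathcal M$ that commutes with $Y$-surgery.

The surgered manifold is the union of the tangle exterior and a handlebody. So any collection of $Y$-graphs in it can be isotoped into the exterior. Hence the map is onto, and it sends $\mathcal F_k$ onto $\mathcal F_k$. We obtain surjections
$$\psi_\Lambda:\mathcal B_k^+(E)\cong\mathcal G_k(\mathcal T_\Lambda)\longrightarrow\mathcal G_k(\mathcal M).$$

To compute $\mathcal Z$ from $Z^Ye^{\Lambda/2}$, one inserts a fixed power of $\nu$ on each component, integrates, and divides by powers of $U_\pm$. By (3), the insertions do not affect the leading term, and neither does the division. So $\mathcal Z$ sends $\mathcal F_k$ into orders at least $k$, and the induced map satisfies
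$$\operatorname{gr}\mathcal Z(\psi_\Lambda P)=\int Pe^{\Lambda/2}. \tag{4}$$

We need two further identities. The first is
$$\psi_{A_*\Lambda}(A_*P)=\psi_\Lambda(P)\quad\text{for every unimodular integer matrix }A. \tag{5}$$
It suffices to treat a transposition, a sign change, and the slide of the first component over the second. Each is realised on bottom tangles by composing with a fixed tangle, after reversing or doubling a component if necessary. This operation commutes with $Y$-surgery and preserves the surgered manifold. On invariants it has the form $F\mapsto f_*(F\sqcup F_0)$, with $F_0$ a fixed group-like Gaussian. By (3) it acts on leading terms as $A_*$, which proves (5).

For the second identity, add two colours $u,v$ and put $\Lambda'=\Lambda\oplus\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Surgery on the closures of $u$ and $v$ maps $\mathcal T_{\Lambda'}$ to $\mathcal T_\Lambda$. It amounts to adding $u,v$ to $J$. Hence
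$$\psi_{\Lambda'}(P)=\psi_\Lambda(\omega P), \tag{6}$$
where $\omega$ sums over all bijective gluings of the $u$-legs to the $v$-legs, with a factor $-1$ for each pair.

We now show that $\psi_\Lambda$ kills $\operatorname{div}_\Lambda V$, for $V=V[\partial_i]$ strutless of order $k$. Consider the substitution
$$A_s:\quad x_i\mapsto x_i+su,\qquad v\mapsto v-s\sum_jl_{ij}x_j-\tfrac{s^2}2l_{ii}u,$$
with all other colours fixed. It preserves $\frac12\Lambda'=\frac12\Lambda+u\!\frown\!v$. For even integers $s$ it is integral and unimodular.

Let $P=V[v]$. It has no $u$-leg, so $\omega P=0$. By (5) and (6),
$$\psi_\Lambda(\omega A_{s*}P)=0\quad\text{for all even }s.$$
The left side is a polynomial in $s$, so all its coefficients vanish. The coefficient of $s$ in $\omega A_{s*}P$ has two contributions:

- Relabelling the $v$-leg gives $-V[\Lambda\partial_i]$.
- Changing one $x_i$-leg to $u$ and gluing it to the $v$-leg gives $-\operatorname{div}V$.

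Thus $\psi_\Lambda(\operatorname{div}_\Lambda V)=0$.

Finally, choose $\Lambda=\Lambda_1\oplus0$ with $\Lambda_1$ invertible. By Lemma 4(iii), the restriction of $\psi_\Lambda$ to $\mathcal B_k^+(E_0)$ is still onto. It kills divergences, and by (5) it is $GL_b(\mathbb Z)$-invariant. So it induces a surjection $\bar\psi$ from the order $k$ part of $\mathcal D_b$ onto $\mathcal G_k(\mathcal M)$. By (4), $\operatorname{gr}\mathcal Z\circ\bar\psi$ is the identity. Both maps are therefore isomorphisms. ∎

## 5. The all-order formula

Let $b\in\{2,3\}$. Define $Q$ and its number of legs $d$ as follows.

- For $b=2$, let $Q=\frac12H_{12}$ and $d=4$. Here $H_{12}$ is the H-shaped tree of [HB], which has legs $x_1,x_2$ at each vertex and satisfies $\iota_1H_{12}=\Theta$.
- For $b=3$, let $Q$ be the tripod coloured $x_1,x_2,x_3$, and let $d=3$. Gluing the two $x_3$-legs of $Q^2$ gives $-H_{12}$.

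In both cases $2b/d=b-1$. The element $\iota_n\big(Q^{n(b-1)}/(n(b-1))!\big)$ is, by definition, $\mathcal H_n$ for $b=2$ and $\gamma_n$ for $b=3$. Pairing the $x_3$-legs first shows that $\gamma_n=(-1)^n\mathcal H_n$.

Define the *excess* of a diagram of order $k$ with $l$ legs by
$$e=\frac k2-\frac l{2b}.$$
It is additive under disjoint union. A connected diagram with $g$ loops has $k=l+2g-2$, so
$$e=l/d+g-1.$$
In particular, the excess of any diagram is an integer exactly when $d$ divides $l$.

A tripod with a repeated colour vanishes by AS. So every nonzero connected strutless diagram has $e\ge0$. Those with $e=0$ are trees with $d$ legs, and they are multiples of $Q$. Consequently, before completion,
$$\mathcal B^+(\mathbb Q^b)=\mathbb Q[Q]\otimes\mathcal B',$$
where $\mathcal B'$ is spanned by the diagrams all of whose components have positive excess. In $\mathcal B'$ we have
$$l\le20e. \tag{7}$$
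Indeed, a tree with $l\ge d+1$ has $l/e=ld/(l-d)\le d(d+1)\le20$, and a component with a loop has $l\le de$. So the excess $e$ part $\mathcal B'_e$ is finite-dimensional. The Lie algebra $\mathfrak{sl}_b$ preserves $\mathcal B'_e$ and kills $Q$.

Call a strutless rooted diagram $V$ *reduced* if all its unrooted components have positive excess. Let $V(Q)$ be the sum of the gluings of its root to a leg of an extra copy of $Q$.

Both $\operatorname{div}V$ and $V(Q)$ lie in $\mathcal B'$. This is because the component created by the gluing either has a loop or is a tree with more than $d$ legs. They have the same excess, and
$$\operatorname{div}\Big(\frac{Q^m}{m!}V\Big)=\frac{Q^m}{m!}\operatorname{div}V+\frac{Q^{m-1}}{(m-1)!}V(Q). \tag{8}$$
Terms with a negative power of $Q$ are read as zero.

For integers $e\ge0$, define
$$\mathcal E_{b,e}=\mathcal B'_e\Big/\Big(\mathfrak{sl}_b\cdot\mathcal B'_e+\big\langle\operatorname{div}V+V(Q):V\text{ reduced}\big\rangle\Big),$$
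using the relations of excess $e$. For a diagram $R\in\mathcal B'_e$ with $l$ legs, define
$$\theta_n(R)=\frac{Q^m}{m!}R,\qquad m=n(b-1)-\frac ld.$$
The space $\mathcal B'_0$ is spanned by the empty diagram, which occurs in no relation. So $\mathcal E_{b,0}=\mathbb Q$.

**Proof of Theorem 2.** (a) A diagram with $2nb$ legs has even order $2n+2e$, where $e$ is its excess, and we have seen that $e\ge0$. The map $\theta_n$ sends $\mathcal B'_e$ onto the span of such diagrams, and it commutes with $\mathfrak{sl}_b$. By (7), it is bijective when $n\ge5e$, since then $m\ge0$ for every $R$.

Every strutless rooted diagram is a multiple of $Q^mV$ with $V$ reduced. So (8) shows that $\theta_n$ maps the relations of $\mathcal E_{b,e}$ onto those of $\mathcal D_{b,n}$ in this order. This proves (a).

(b) The operator $e^{-\partial_\Gamma}$ sums over all partial pairings of legs. It therefore takes exponentials of connected series to exponentials of connected series. So $\mathcal Z(M)$ has a representative $\exp(\mu Q+S)$, where $\mu\in\mathbb Q$ and $S$ is a series of connected diagrams of positive excess.

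Let $R_l$ be the part of $\exp S$ with $l$ legs. Then
$$\mathcal Z_n(M)=\sum_{d\mid l,\ l\le2nb}\mu^{\,n(b-1)-l/d}\,\theta_n(R_l). \tag{9}$$
Take $n=1$ and apply Theorem 1(b). This gives $Z_1(M)=\frac{(-1)^b}2t_M\mu^{b-1}\Theta$. Comparing with (1), we get $\lambda_M=t_M\mu^{b-1}$.

If $\lambda_M\ne0$, put
$$\mathcal R(M)=\sum_{d\mid l}\mu^{-l/d}R_l. \tag{10}$$
By (7), this sum is finite in each excess. Equation (9) becomes $t_M^n\mathcal Z_n(M)=\lambda_M^n\theta_n\mathcal R(M)$. By (a), these equations determine $\mathcal R(M)$ uniquely, so it is an invariant of $M$. The formula for $\Omega_n$ follows from Theorem 1(b).

(c) If $\lambda_M=0$, then $\mu=0$ and only $l=2nb$ contributes to (9). By (7), that term vanishes in excess $e$ when $n>5e$. ∎

## 6. Lie algebras: proof of Theorem 3(a)

Take $\mathfrak g$ split over $\mathbb Q$, with a nonzero invariant form. The weight system $W_{\mathfrak g}$ sends diagrams to polynomials on $\mathfrak g^b$, and rooted diagrams to polynomial vector fields. It turns $\operatorname{div}$ into the ordinary divergence.

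Write a point of $\mathfrak g^b$ as $(x,w)$, with $w=y$ or $w=(y,z)$. For a sign $\epsilon$ fixed by orientation conventions, the image of $Q$ is
$$Q=\tfrac\epsilon2\langle y,\mathrm{ad}_x^2y\rangle\quad(b=2),\qquad Q=\epsilon\langle z,\mathrm{ad}_xy\rangle\quad(b=3).$$

**Lemma 7.** There is a linear map $\phi:\mathbb Q[\mathfrak g^b]\to\mathbb Q$ with $\phi(1)=1$ and
$$\phi(\operatorname{div}V+V(Q))=0$$
for every polynomial vector field $V$.

The map $\phi$ replaces the divergent integral $\int p\,e^Q$. Adding a mass term and taking a residue is suggested by the treatment of matrix integrals in [MNS]. The proof below is algebraic.

*Proof.* **Step 1: integration over $w$.** Put $q=-\frac\epsilon2\langle y,y\rangle$ for $b=2$ and $q=-\epsilon\langle z,y\rangle$ for $b=3$. Then $Q+q=\frac12w^TK(x)w$ for a symmetric matrix $K(x)$. Its determinant is a nonzero constant times $\delta(x)^2$, where
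$$\delta(x)=\det(1-\mathrm{ad}_x)=\det(1+\mathrm{ad}_x).$$
For a polynomial $p$, define
$$I(p)=\delta^{-1}\exp\big(-\tfrac12\partial_w^TK^{-1}\partial_w\big)p\,\Big|_{w=0}\in\mathbb Q[\mathfrak g][\delta^{-1}].$$
If $V_x$ denotes the $x$-component of $V$, then
$$I\big(\operatorname{div}V+V(Q+q)\big)=\operatorname{div}_xI(V_x). \tag{11}$$
This is the usual Gaussian integration identity. For a negative definite matrix $K$ it follows by integrating by parts in $w$ and differentiating under the integral in $x$. Since $\partial\delta/\delta=\frac12\operatorname{tr}(K^{-1}\partial K)$, it is an algebraic identity in $K$, $K^{-1}$ and $\partial K$. So it holds in general.

**Step 2: a residue in $x$.** Let $G$ be the adjoint group and $\mathfrak t$ a split Cartan subalgebra. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, and let $\Pi=\prod_\alpha\alpha$ be the product of all roots. The functions $u_i=\alpha_i-1$ are coordinates on $\mathfrak t$.

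At the point $u=0$, each root takes the value of its height. So $\Pi$ does not vanish there, and $\delta|_{\mathfrak t}=\prod_\alpha(1-\alpha)$ is $u_1\cdots u_r$ times a unit.

The action of $G$ on $\mathbb Q[\mathfrak g][\delta^{-1}]$ is locally finite. Let $f\mapsto f^\natural$ be the projection onto invariants. Define $\operatorname{Res}f$ as the coefficient of $(u_1\cdots u_r)^{-1}$ in the Laurent expansion of $\Pi\cdot f^\natural|_{\mathfrak t}$. Then $\operatorname{Res}\delta^{-1}\ne0$.

We claim that $\operatorname{Res}(\operatorname{div}_xX)=0$ for every vector field $X$ with coefficients in $\mathbb Q[\mathfrak g][\delta^{-1}]$. Projection onto invariants commutes with divergence, so assume that $X$ is equivariant. Then $X$ is tangent to $\mathfrak t$, since its values there are fixed by the maximal torus.

Differentiating equivariance gives $dX_t([a,t])=[a,X(t)]$. So, at a regular point $t\in\mathfrak t$, the map $dX_t$ acts on the root space of $\alpha$ by $\alpha(X(t))/\alpha(t)$. Therefore
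$$\Pi\cdot(\operatorname{div}_xX)|_{\mathfrak t}=\operatorname{div}_{\mathfrak t}(\Pi\,X|_{\mathfrak t}).$$
A derivative has no residue, which proves the claim.

Put $\phi_1(p)=\operatorname{Res}I(p)/\operatorname{Res}\delta^{-1}$. Then $\phi_1(1)=1$, and (11) gives
$$\phi_1\big(\operatorname{div}V+V(Q)+V(q)\big)=0. \tag{12}$$

**Step 3: removal of $q$.** Give $x$ weight $b-1$ and $w$ weight $-1$. Then $Q$ has weight $0$ and $q$ has weight $-2$.

Let $X$ be the vector field $y\cdot\partial_x$ or, when $b=3$, $z\cdot\partial_x$. It is divergence-free and kills both $Q$ and $q$. Applying (12) to $V=pX$ gives $\phi_1(X(p))=0$.

A multihomogeneous polynomial of negative weight has larger degree in $y$, or in $z$, than in $x$. By the representation theory of $\mathfrak{sl}_2$, it lies in the image of the corresponding $X$. So $\phi_1$ vanishes in negative weights.

Define $\phi(p)$ as the value of $\phi_1$ on the weight zero part of $p$. It suffices to check the required identity for $V$ of weight zero. Then $V(q)$ has weight $-2$, so its term drops out of (12). ∎

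Elements of $\mathfrak{sl}_b$ act by divergence-free vector fields that kill $Q$. So $\phi$ also vanishes on $\mathfrak{sl}_b\cdot\mathbb Q[\mathfrak g^b]$. Hence $\phi\circ W_{\mathfrak g}$ is defined on each $\mathcal E_{b,e}$. With the $\phi$ just constructed, set
$$\tau^{\mathfrak g}_e(M)=\phi\big(W_{\mathfrak g}\mathcal R_e(M)\big).$$

By (10) and Theorem 1(a), $\mathcal R(M\#N)=\mathcal R(M)\mathcal Z(N)$. The excess of a closed diagram is its degree, and its image under $W_{\mathfrak g}$ is a constant. This proves the product formula.

Let $\Theta_e$ be the necklace graph of degree $e$, formed by joining $e$ bubbles in a cycle. Then $W_{\mathfrak g}(\Theta_e)=c^e\dim\mathfrak g$ with $c\ne0$. Clasper surgery along this graph gives an integral homology sphere $N_e$ with $\mathcal Z(N_e)=1\pm\Theta_e+(\text{higher degree})$ [Ha, Ga].

Connected sum with copies of $N_e$ fixes $\tau^{\mathfrak g}_1,\dots,\tau^{\mathfrak g}_{e-1}$ and gives $\tau^{\mathfrak g}_e$ infinitely many values. So, in any polynomial relation among $\tau^{\mathfrak g}_1,\dots,\tau^{\mathfrak g}_e$, the coefficient of each power of $\tau^{\mathfrak g}_e$ is itself a relation. Algebraic independence follows by induction on $e$. ∎

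## 7. Proof of Theorem 3(b)

By Theorems 1 and 2 and formula (1), the degree 4 part of $\Omega_3(M\#N)-\Omega_3(M)$ is
$$\pm\tfrac12\lambda_M^3\lambda_N\,\Theta\mathcal H_3.$$
We must show that $\Theta\mathcal H_3\ne0$ in $\mathcal A^{[3]}$.

A $P_4$ relation is the sum $\langle D\rangle$ over all pairings of the legs of a one-coloured diagram $D$ with eight legs. If $D$ has a strut, this sum has the factor $\bigcirc+6$, which is zero by $O_3$.

Otherwise, in degree 4, $D$ has eight trivalent vertices. It vanishes by AS unless each vertex carries exactly one leg, in which case it is a union of wheels $w_k$. Odd wheels vanish. So the degree 4 part of $\mathcal A^{[3]}$ is $\mathcal A_4(\emptyset)$ modulo five elements, called polywheels.

These were computed by Sawon [Sa]. The space $\mathcal A_4(\emptyset)$ has basis $\Theta^4,\Theta^2\Theta_2,\Theta_2^2,\Theta\Theta_3,\Theta_4,\Xi$, where $\Xi$ is the cube, and
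$$\begin{aligned}
\langle w_2^4\rangle&=\Theta^4+12\Theta^2\Theta_2+12\Theta_2^2+32\Theta\Theta_3+48\Theta_4,\\
\langle w_2^2w_4\rangle&=\tfrac52\Theta^2\Theta_2+5\Theta_2^2+20\Theta\Theta_3+60\Theta_4,\\
\langle w_4^2\rangle&=\tfrac{25}4\Theta_2^2+48\Theta_4+24\Xi,\\
\langle w_2w_6\rangle&=\tfrac{35}4\Theta\Theta_3+\tfrac{105}2\Theta_4,\\
\langle w_8\rangle&=\tfrac{287}8\Theta_4+7\Xi.
\end{aligned}$$
The functional with values $0,0,12,-6,1,-\frac{41}8$ on this basis kills all five. On $\Theta\mathcal H_3$ it equals $-6$ times the coefficient of $\Theta_3$ in $\mathcal H_3$, written in the basis $\Theta^3,\Theta\Theta_2,\Theta_3$. So it remains to show that the connected part of $\mathcal H_3$ is nonzero.

The series $\sum_n\mathcal H_n$ is the sum over all pairings of $\exp(H_{12}/2)$. Hence its connected part is its logarithm. Apply the weight system of $(\mathbb R^3,\times)$. Up to a sign $(\pm1)^n$, it sends $\mathcal H_n$ to
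$$\frac{\mathbb E\,|x\times y|^{2n}}{2^nn!}=(2n+1)!!,$$
where $x,y$ are independent standard Gaussian vectors. The equality holds because $|x\times y|^2$ is a product of independent chi-square variables with 3 and 2 degrees of freedom. Finally,
$$\log(1+3h+15h^2+105h^3+\cdots)=3h+\tfrac{21}2h^2+69h^3+\cdots,$$
and $69\ne0$. ∎

## References

- [BGRT2] D. Bar-Natan, S. Garoufalidis, L. Rozansky, D. Thurston, *The Århus integral of rational homology 3-spheres II*, Selecta Math. 8 (2002).
- [BGRT3] The same authors, *The Århus integral of rational homology 3-spheres III*, arXiv:math/9808013.
- [CHM] D. Cheptea, K. Habiro, G. Massuyeau, *A functorial LMO invariant for Lagrangian cobordisms*, Geom. Topol. 12 (2008); numbering as in arXiv:math/0701277.
- [CM] A. Cattaneo, P. Mnëv, *Remarks on Chern–Simons invariants*, Comm. Math. Phys. 293 (2010).
- [Ga] S. Garoufalidis, *The mystery of the brane relation*, arXiv:math/0006045.
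- [GH] S. Garoufalidis, N. Habegger, *The Alexander polynomial and finite type 3-manifold invariants*, arXiv:q-alg/9708002.
- [Ha] K. Habiro, *Claspers and finite type invariants of links*, Geom. Topol. 4 (2000).
- [HB] N. Habegger, A. Beliakova, *The Casson–Walker–Lescop invariant as a quantum 3-manifold invariant*, arXiv:q-alg/9708029.
- [HT] N. Habegger, G. Thompson, *The universal perturbative quantum 3-manifold invariant, Rozansky–Witten invariants, and the generalized Casson invariant*, arXiv:math/9911049.
- [KLO] T. Kuriya, T. Le, T. Ohtsuki, *The perturbative invariants of rational homology 3-spheres can be recovered from the LMO invariant*, arXiv:1005.3895.
- [Le] T. Le, *An invariant of integral homology 3-spheres which is universal for all finite type invariants*, Amer. Math. Soc. Transl. Ser. 2, 179 (1997).
- [Li] J. Lieberum, *The LMO-invariant of 3-manifolds of rank one and the Alexander polynomial*, arXiv:math/0002040.
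- [LM1] T. Le, J. Murakami, *The universal Vassiliev–Kontsevich invariant for framed oriented links*, Compositio Math. 102 (1996).
- [LM2] T. Le, J. Murakami, *Parallel version of the universal Vassiliev–Kontsevich invariant*, J. Pure Appl. Algebra 121 (1997).
- [LMMO] T. Le, H. Murakami, J. Murakami, T. Ohtsuki, *A three-manifold invariant via the Kontsevich integral*, Osaka J. Math. 36 (1999).
- [LMO] T. Le, J. Murakami, T. Ohtsuki, *On a universal perturbative invariant of 3-manifolds*, Topology 37 (1998).
- [Ls] C. Lescop, *On the cube of the equivariant linking pairing for knots and 3-manifolds of rank one*, arXiv:1008.5026.
- [MNS] G. Moore, N. Nekrasov, S. Shatashvili, *D-particle bound states and generalized instantons*, Comm. Math. Phys. 209 (2000).
- [O1] T. Ohtsuki (ed.), *Problems on invariants of knots and 3-manifolds*, arXiv:math/0406190.
- [O2] T. Ohtsuki, *Perturbative invariants of 3-manifolds with the first Betti number 1*, Geom. Topol. 14 (2010).
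- [Sa] J. Sawon, *Rozansky–Witten invariants of hyperkähler manifolds*, thesis, arXiv:math/0404360.
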